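\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A duality approach to nonlinear stochastic Volterra equations\\
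with critical and supercritical kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and uniqueness in law for a family of non-affine stochastic Volterra equations whose kernel $t^{-\alpha}$, $\alpha\in[1/2,1)$, is not square integrable. The solutions take values in a wedge of the plane, and the variance coefficient is the positive harmonic function of the wedge. No counterterm and no weakening of the noise is needed. It\^o solutions with regularised kernels converge to these solutions, and the limit depends on the coefficient only through its behaviour at infinity. The results hold when the opening angle of the wedge lies between $\alpha\pi$ and $\pi$, while in narrower wedges no coefficient admits a non-constant solution. Applications include two-factor models with any Hurst index in $(-1/2,0]$ and the heat equation with multiplicative noise at a point.
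\end{abstract}

\section{Introduction}

Stochastic Volterra equations with singular kernels describe rough volatility, scaling limits of branching and self-exciting systems, and heat equations forced at a single point. Their basic form is
\begin{equation}\label{eq:intro}
u(t)=u_0+\int_0^t (t-s)^{-\alpha}\sigma(u(s))\dd W(s),\qquad t\ge0,
\end{equation}
where $W$ is a Brownian motion and $H=1/2-\alpha$ plays the role of a Hurst index. The equation is subcritical for $\alpha<1/2$, critical for $\alpha=1/2$ and supercritical for $\alpha>1/2$.

In the subcritical case the integral is an It\^o integral, and several pathwise theories are available as well. Pr\"omel and Trabs \cite{PT} developed one based on paracontrolled distributions; for Brownian noise their regularity conditions amount to $\alpha<1/6$. Regularity structures \cite{BFGMS} and Volterra rough paths \cite{HT,BK} allow for stronger subcritical singularities. The article \cite{PT} closes with the heat equation driven by multiplicative noise at one point, an example going back to Mytnik and Salisbury \cite{MS}, and notes that it lies beyond the theory. This example has $\alpha=1/2$, where It\^o's isometry and all expansions of finite order break down.

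For $\alpha\ge1/2$ the equation has been understood for two coefficients, both with a linear structure. The first is $\sigma(u)=\sqrt u$, for which the equation is affine. It describes the super-Brownian motion with a point catalyst of Dawson and Fleischmann \cite{DF} and the hyper-rough Heston model \cite{JR,AJ}. The second is $\sigma(u)=\beta u$ at $\alpha=1/2$, for which Wei and Yu \cite{WY} obtained an analogue of the critical stochastic heat flow \cite{CSZ} by sending $\beta$ to zero logarithmically. Abi Jaber, Attal and S\o jmark \cite{AJAtS} recently proved weak existence for a non-affine variant of the first example. There the nonlinearity acts on the time integral of $u$, and the variance remains linear in $u$ itself. For the closely related two-dimensional stochastic heat equation, Dunlap and Gu \cite{DGu} and Dunlap and Graham \cite{DGr} treat general Lipschitz coefficients, again with logarithmically weakened noise.

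The aim of this article is to show that \eqref{eq:intro} has a genuinely nonlinear solution theory for \emph{every} $\alpha\in[1/2,1)$, with noise of fixed strength. We take $u$ and $W$ complex valued and
\[
\sigma(z)^2=\Re z^p\quad\text{on the wedge}\quad |\arg z|\le \frac{\pi}{2p}.
\]
For $1<p<1/\alpha$ we prove existence and uniqueness in law (Theorem~\ref{thm:main}). We also prove that It\^o solutions with regularised kernels converge to this solution, for a whole class of coefficients with the same behaviour at infinity (Theorem~\ref{thm:approx}). The range of $p$ is sharp: for $p>1/\alpha$ the wedge carries no non-constant solution, whatever the scalar coefficient $\sigma$ (Theorem~\ref{thm:sharp}). To the best of our knowledge, this is the first well-posedness result for \eqref{eq:intro} with $\alpha\ge1/2$ beyond the affine and linear cases.

The coefficient is chosen because it is harmonic. The small scales of the noise renormalise the covariance matrix $\Sigma=\sigma\sigma^\top$ by a term proportional to $(\Sigma:\nabla^2)\Sigma$, see \cite{DGr}, and \cite{DGHSS} for a hierarchical analogue. In one dimension this term vanishes only for affine variances. In the plane it vanishes whenever $\Sigma$ is a harmonic function times the identity. The closest precedent is mutually catalytic branching in the plane \cite{DEFMPX,DFMPX}. This is a critical stochastic heat equation with the bilinear variance $u^1u^2$, which corresponds to $p=2$, and our notion of solution is modelled on its collision measure. The exponent of a wedge also governs the moments of symbiotic branching \cite{BDE}.

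The main difficulty is uniqueness, since for $p<2$ there are no closed moment equations and the self-duality of \cite{MytMC} is not available. We use a complex version of Mytnik's duality between power nonlinearities and stable noise \cite{MytW}. The dual is a pair of non-negative processes with $p$-stable jumps, whose jump rate is the product of the two components. This rate is superlinear, and we do not construct the dual in the continuum. Instead, we compare a solution with a discrete dual on time blocks of a given length. The error is small when the dual is either small or large on the scale of the block. We then show that the dual is of intermediate size on only a few scales, so that most block lengths are good.

\medskip
\textit{Plan of the paper:} Section~\ref{sec:tools} collects the properties of the kernel and of conformal martingales that we need. Section~\ref{sec:main} states the main results and proves them, up to a duality formula which is the subject of Section~\ref{sec:dual}. Section~\ref{sec:appl} contains applications. Three auxiliary lemmas are proved in Appendix~\ref{sec:app}.

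\subsection{Formulation of the equation}

Throughout, $\alpha\in[1/2,1)$, $\varphi(t):=t^{-\alpha}\ind_{(0,\infty)}(t)$, $p>1$ and
\[
K=K_p:=\Big\{z\in\C:|\arg z|\le\frac{\pi}{2p}\Big\}\cup\{0\},\qquad h(z):=\Re z^p .
\]
The initial value $u_0$ lies in the interior of $K$. We study the equation
\begin{equation}\label{eq:sve}
u=u_0+\varphi*\big(\sqrt{h(u)}\,\dot W\big),\qquad W=W^1+iW^2,
\end{equation}
with independent Brownian motions $W^1,W^2$. Its unknown will be the martingale $M$ formally given by $\dot M=\sqrt{h(u)}\,\dot W$.

Let $m\colon[0,t]\to\C$ be continuous with $m_0=0$, extended by zero to negative times. For $s\le t$ and $r>s$ set
\[
X_s(r):=u_0+\int_0^{s}\varphi(r-v)\dd m_v,\qquad U(s):=u_0s+(\varphi*m)(s).
\]
The first integral is defined by integration by parts, and $X_s=u_0$ for $s\le0$. We call $X_s$ the \emph{forward curve} of $m$ at time $s$. The distribution $u:=U'=u_0+\varphi*\dot m$ is approximated by the functions $r\mapsto X_{r-\delta}(r)$, because
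\begin{equation}\label{eq:U}
\int_0^sX_{r-\delta}(r)\dd r=u_0s+\int_\delta^\infty\varphi(v)m_{s-v}\dd v\longrightarrow U(s)\qquad\text{as }\delta\downarrow0 .
\end{equation}
The path $m$ is \emph{admissible} if all increments of $U$ lie in $K$, that is, if $u$ is a $K$-valued measure.

A \emph{conformal martingale} is a continuous local martingale $M=M^1+iM^2$ with $M_0=0$, $\langle M^1,M^2\rangle=0$ and $\langle M^1\rangle=\langle M^2\rangle=:A$. We call $A$ its \emph{clock}.

\begin{defn}\label{def:sol}
A \emph{solution} of \eqref{eq:sve} is a conformal martingale $(M_t)_{t\ge0}$ on some filtered probability space, whose paths are admissible and whose clock satisfies
\[
A_t=\lim_{\delta\downarrow0}\int_0^th\big(X_{r-\delta}(r)\big)\dd r\quad\text{in probability, for every }t\ge0.
\]
\end{defn}

For a square integrable kernel this gives the usual notion of a $K$-valued weak solution, see Proposition~\ref{prop:term}.

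\section{Forward curves and conformal martingales}\label{sec:tools}

We write $z\preceq z'$ if $z'-z\in K$. For $z\in K$ we have
\begin{equation}\label{eq:h}
\cos\big(\tfrac{\pi}{2p}\big)|z|\le\Re z,\qquad 0\le h(z)\le|z|^p,\qquad |\nabla h(z)|=p|z|^{p-1}.
\end{equation}
Moreover, $h$ is $\preceq$-increasing on $K$, since its derivative in a direction $w\in K$ is $p\Re(z^{p-1}w)\ge0$. For $z\in\C$ and $y\in\R^2$ let
\[
[z,y]:=zy_1+\bar zy_2,\qquad q(y):=y_1y_2,\qquad |y|:=|y_1|+|y_2|.
\]
Inequalities in $\R^2$ are meant coordinatewise. The symbol $\lesssim$ hides constants that depend only on the fixed data, such as $\alpha$, $p$, $u_0$ and the time horizon. For a step size $\eta>0$ we set
\[
a:=(1-\alpha)^2\eta^\alpha .
\]

All positivity statements below come from the kernel
\[
G_r(x):=c_\alpha\frac{r^{1-\alpha}x^{\alpha-1}}{r+x},\qquad r,x>0,\qquad c_\alpha:=\frac{\sin\pi\alpha}{\pi},
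\]
which expresses a forward curve as an average of the past of $u$ (Lemma~\ref{lem:arcsine}).

\begin{lem}\label{lem:curve}
A path $m$ on $[0,t]$ is admissible if and only if all its forward curves take values in $K$. In this case the following holds.
\begin{enumerate}
\item[(i)] The function $f(r):=X_t(t+r)$ satisfies
\begin{equation}\label{eq:harnack}
(r/r')^{1-\alpha}f(r')\preceq f(r)\preceq (r'/r)^{\alpha}f(r'),\qquad 0<r\le r'.
\end{equation}
\item[(ii)] Let $\bar x$ be the mean of $X_t$ over $[t,t+\eta]$ and let $z\in K$. The extension of $m$ that is linear on $[t,t+\eta]$ with increment $a(z-\bar x)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
If the forward curves are $K$-valued, then $m$ is admissible by \eqref{eq:U}. Conversely, let $m$ be admissible and put $m^\eps:=\rho_\eps*m$, where $\rho_\eps$ is a smooth probability density supported in $[0,\eps]$. Then $u_0+\varphi*\dot m^\eps=\rho_\eps*U'$ is $K$-valued up to time $t$. By Lemma~\ref{lem:arcsine} the forward curves of $m^\eps$ are $K$-valued. They satisfy \eqref{eq:harnack}, because $r^\alpha G_r(x)$ increases and $r^{\alpha-1}G_r(x)$ decreases in $r$. Both properties pass to the limit $\eps\to0$.

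For (ii), the upper bound in \eqref{eq:harnack} gives $(1-\alpha)\bar x\preceq f(\eta)$. The lower bound then gives $f(r)\succeq(1-\alpha)(r/\eta)^{1-\alpha}\bar x$ for $r\le\eta$. For the extended path we thus have
\[
U'(t+r)=f(r)+(1-\alpha)(r/\eta)^{1-\alpha}(z-\bar x)\in K,\qquad 0<r<\eta.\qedhere
\]
\end{proof}

The dual objects run backwards in time. A \emph{dual datum at time $t$} is a bounded measurable $n\colon\R\to\R^2$ with compact support in $[t,\infty)$ whose \emph{curve}
\[
Y(s):=\int_s^\infty\varphi(r-s)n(r)\dd r
\]
satisfies $Y(s)\ge0$ for $s\ge t$. It is paired with an admissible path $m$ on $[0,s]$, $s\le t$, by
\[
\Xi(m,n):=\int_t^\infty[X_s(r),n(r)]\dd r .
\]

\begin{lem}\label{lem:datum}
Let $n$ be a dual datum at time $t$ with curve $Y$.
\begin{enumerate}
\item[(i)] For $r>0$ one has $Y(t-r)=\int_0^\infty G_r(x)Y(t+x)\dd x$. Hence $Y\ge0$ on $\R$, and $f(r):=Y(t-r)$ satisfies \eqref{eq:harnack} coordinatewise.
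\item[(ii)] Let $\bar y$ be the mean of $Y$ over $I=[t-\eta,t]$ and let $v\in\R_+^2$. Then $n+\eta^{-1}(v-a\bar y)\ind_I$ is a dual datum at time $t-\eta$.
\item[(iii)] If $m$ is admissible on $[0,s]$, $s\le t$, then $\Re\Xi(m,n)\ge0$. If $s<t$, then
\[
\Re\Xi(m,n)\gtrsim(t-s)^\alpha\,|Y(s)|\,|X_s(t)| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Lemma~\ref{lem:arcsine} in reversed time, and (ii) follows as in Lemma~\ref{lem:curve}.

For (iii) we may replace $m$ by $m^\eps$, since \eqref{eq:harnack} allows for dominated convergence. Then $X_s(s+\cdot)=\varphi*b$ with a $K$-valued function $b$, by Lemma~\ref{lem:arcsine}. Fubini's theorem gives $\Re\Xi(m,n)=\int_0^\infty\Re b(x)\,|Y(s+x)|\dd x\ge0$. Let $\delta:=t-s>0$. By (i) we have $Y(s+x)\ge(1-x/\delta)^{1-\alpha}Y(s)$ for $x<\delta$, so that
\[
\Re\Xi(m,n)\ge|Y(s)|\,\delta^{\alpha-1}\Re\int_0^\delta(\delta-x)^{1-\alpha}b(x)\dd x
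=(1-\alpha)|Y(s)|\,\delta^{\alpha-1}\Re\int_s^tX_s(r)\dd r .
\]
It remains to apply the lower bound in \eqref{eq:harnack} and \eqref{eq:h}.
\end{proof}

We will use freely that a conformal martingale is a time-changed planar Brownian motion \cite[Chapter~V.2]{RY}.

\begin{lem}\label{lem:wedge}
Let $\zeta$ be a $K$-valued process such that $\zeta-u_0$ is a conformal martingale with clock $B$. Then $h(\zeta)$ is a non-negative local martingale and $B$ is almost surely bounded. If $p<2$, then
\begin{equation}\label{eq:green}
\E\int e^{-\mu|\zeta_s|}\dd B_s\lesssim\mu^{p-2}h(u_0),\qquad\mu>0 .
\end{equation}
\end{lem}

\begin{proof}
Planar Brownian motion does not hit $0$, and it leaves $K$ in finite time. As $h$ is harmonic near $K\setminus\{0\}$, the first two claims follow.

The local martingale $N:=h(\zeta)$ satisfies $\mathrm d\langle N\rangle=p^2|\zeta|^{2p-2}\dd B$ and $|\zeta|\ge N^{1/p}$. Hence $e^{-\mu|\zeta|}\dd B\le g(N)\dd\langle N\rangle$ with $g(x):=x^{2/p-2}\exp(-\mu x^{1/p})$. By Tanaka's formula for $N\wedge x$, the local time of $N$ at any level $x>0$ has mean at most $2h(u_0)$. The occupation formula therefore bounds the left-hand side of \eqref{eq:green} by
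\[
2h(u_0)\int_0^\infty g(x)\dd x=2p\,h(u_0)\int_0^\infty y^{1-p}e^{-\mu y}\dd y .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:singular}
The clock of a conformal martingale with admissible paths is almost surely singular with respect to Lebesgue measure.
\end{lem}

\begin{proof}
Lemma~\ref{lem:wedge}, applied to $s\mapsto X_s(t)$, shows that $\int_0^t(t-s)^{-2\alpha}\dd A_s<\infty$ almost surely for each $t$. By Fubini's theorem this holds almost surely for almost every $t$. Since $2\alpha\ge1$, the integral is infinite at every $t$ at which $A$ has a positive derivative.
\end{proof}

\section{Existence and uniqueness results}\label{sec:main}

Our main result is the well-posedness of \eqref{eq:sve} whenever $\varphi$ is locally $p$-integrable.

\begin{thm}\label{thm:main}
Let $\alpha\in[1/2,1)$ and $1<p<1/\alpha$. Then \eqref{eq:sve} has a solution, and all solutions have the same law. The clock satisfies
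\begin{equation}\label{eq:fv}
\E[A_t-A_s\,|\,\F_s]=\int_s^th(X_s(r))\dd r,\qquad 0\le s\le t.
\end{equation}
In particular, $\E|M_t|^2=2h(u_0)t>0$ for $t>0$.
\end{thm}

The next theorem shows that this solution is the limit of classical ones, independently of the regularisation. Consider the It\^o equations
\begin{equation}\label{eq:reg}
u^n(t)=u_0+\int_0^tk_n(t,s)\dd M^n_s,\qquad M^n_t=\int_0^t\sigma(u^n(s))\dd W^n_s ,
\end{equation}
driven by complex Brownian motions $W^n$, and let $A^n$ be the clock of $M^n$.

\begin{thm}\label{thm:approx}
Let $\alpha\in[1/2,1)$ and $1<p<1/\alpha$. Suppose that
\begin{enumerate}
\item[(i)] the kernels $k_n$ are measurable, $k_n(t,\cdot)\in L^2(0,t)$ and $k_n(t,s)\to\varphi(t-s)$ for all $s<t$, and for each $T$ there is $C_T$ with $0\le k_n(t,s)\le C_T\varphi(t-s)$ for all $n$ and $s<t\le T$;
\item[(ii)] $\sigma\colon K\to[0,\infty)$ is continuous, and in the interior of $K$ the ratio $\sigma^2/h$ is positive, bounded and tends to $1$ as $|z|\to\infty$;
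\item[(iii)] $u^n$ is a $K$-valued weak solution of \eqref{eq:reg}, and $t\mapsto\E|u^n(t)|^2$ is locally bounded for each $n$.
\end{enumerate}
Then $(M^n,A^n,\int_0^\cdot u^n(s)\dd s)$ converges in law, for the topology of locally uniform convergence, to $(M,A,U)$, where $M$ is the solution of \eqref{eq:sve}.
\end{thm}

\begin{rem}
Condition (i) holds for $k_n(t,s)=(t-s+1/n)^{-\alpha}$. For $\alpha=1/2$ it also holds for the fractional kernels $(t-s)^{H_n-1/2}$ with $H_n\downarrow0$. These kernels are completely monotone and $\sigma$ vanishes on $\partial K$. Solutions as in (iii) therefore exist by the invariance results of \cite[Section~3]{AJLP} or \cite{AJAlS}. Our proofs do not use these results.
\end{rem}

The bound on $p$ cannot be improved, even if the relation between the clock and $u$ is dropped altogether.

\begin{thm}\label{thm:sharp}
Let $\alpha\in[1/2,1)$, $p\ge1/\alpha$ and $(\alpha,p)\neq(1/2,2)$. Then every conformal martingale with admissible paths vanishes identically.
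\end{thm}

\begin{rem}
The excluded pair $(1/2,2)$ is the Volterra analogue of planar mutually catalytic branching, and we do not treat it. Note also that a weak formulation is unavoidable in Theorem~\ref{thm:main}. The clock is non-zero and, by Lemma~\ref{lem:singular}, singular. Hence the solution is not a martingale in any Brownian filtration.
\end{rem}

Except in Subsections~\ref{sub:sharp} and~\ref{sub:factor}, we assume from now on that $1<p<1/\alpha$. In particular $p<2$. For a time horizon $T\ge1$ we set
\[
\kappa:=1-\alpha p>0,\qquad \ell(\delta):=\log(eT/\delta).
\]

\subsection{The nonlinear term}

Since $h$ is harmonic, the approximations in Definition~\ref{def:sol} converge without a counterterm. We prove this for a class of kernels that includes all regularisations, using jointly measurable versions of the stochastic integrals.

\begin{prop}\label{prop:term}
Let $k$ be measurable with $0\le k(r,s)\le C_0\varphi(r-s)$. Let $M$ be a conformal martingale on $[0,T]$ with $\E[A_t-A_s]\le C_0(t-s)$ for $s\le t$, and suppose that
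\[
X^k_s(r):=u_0+\int_0^{s\vee0}k(r,v)\dd M_v\in K,\qquad s<r\le T.
\]
Then $\Lambda^\delta_t:=\int_0^th(X^k_{r-\delta}(r))\dd r$ converges in $L^{2/p}$ to a limit $\Lambda_t$ as $\delta\downarrow0$. With constants depending only on $\alpha,p,u_0,T,C_0$,
\begin{gather}
\|\Lambda_t-\Lambda^\delta_t\|_{L^{2/p}}\lesssim\delta^\kappa\ell(\delta),\qquad
\|\Lambda_t-\Lambda_s\|_{L^{2/p}}\lesssim(t-s)^{p/2+\kappa}\ell(t-s),\label{eq:moment}\\
\E[\Lambda_t-\Lambda_s\,|\,\F_s]=\int_s^th(X^k_s(r))\dd r .\label{eq:cond}
\end{gather}
On an interval on which $k(r,\cdot)\in L^2(0,r)$ for all $r$, one has $\mathrm d\Lambda_r=h(X^k_r(r))\dd r$.
\end{prop}

\begin{proof}
It\^o's isometry gives $\E|X^k_s(r)|^2\lesssim(r-s)^{1-2\alpha}\ell(r-s)$. By \eqref{eq:h} and Doob's inequality, the local martingale $s\mapsto h(X^k_s(r))$ is thus a true martingale on $[0,r)$, and
\begin{equation}\label{eq:onepoint}
\delta\,\|h(X^k_{r-\delta}(r))\|_{L^{2/p}}\lesssim\delta^{1+(1-2\alpha)p/2}\ell(\delta)=\delta^{p/2+\kappa}\ell(\delta).
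\end{equation}
Let $\delta/2\le\delta'\le\delta\le T$. Cut $[s,t]$ into consecutive intervals $I_i$ of length $\delta$, the last one possibly shorter, and let $\xi_i$ be the increment of $\Lambda^{\delta'}-\Lambda^\delta$ over $I_i$. Then $\xi_i$ is $\F_{\max I_i}$-measurable and has conditional mean zero given $\F_{(\min I_i-\delta)\vee0}$. So the even and the odd terms each form a sequence of martingale differences. Since $1<2/p<2$, Burkholder's inequality and \eqref{eq:onepoint} yield
\[
\Big\|\sum_i\xi_i\Big\|_{L^{2/p}}\lesssim\Big(\sum_i\E|\xi_i|^{2/p}\Big)^{p/2}\lesssim\big((t-s)\vee\delta\big)^{p/2}\delta^\kappa\ell(\delta).
\]
Summing over dyadic scales proves the convergence and the first bound in \eqref{eq:moment}. The second follows by starting the summation at $\delta=t-s$ and using \eqref{eq:onepoint} for the initial term.

For $r\ge s+\delta$ we have $\E[h(X^k_{r-\delta}(r))\,|\,\F_s]=h(X^k_s(r))$. The remaining $r$ contribute $O(\delta)$ in $L^1$, which proves \eqref{eq:cond}. Finally, if $k(r,\cdot)\in L^2$, then $h(X^k_{r-\delta}(r))\to h(X^k_r(r))$ in $L^1$, and all these variables have mean $h(u_0)$. Dominated convergence in $r$ gives the last claim.
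\end{proof}

If $M$ solves \eqref{eq:sve}, then $\E[A_t-A_s]\le h(u_0)(t-s)$ by Lemma~\ref{lem:wedge} and Fatou's lemma. Hence Proposition~\ref{prop:term} applies with $k=\varphi$ and $\Lambda=A$. \emph{Every} solution therefore satisfies \eqref{eq:fv} and \eqref{eq:moment}.

\subsection{Limits of regularised equations}\label{sub:scheme}

\begin{prop}\label{prop:tight}
Under the assumptions of Theorem~\ref{thm:approx}, the sequence $(M^n,A^n,\int_0^\cdot u^n(s)\dd s)$ is tight. Every limit point has the form $(M,A,U)$ for a solution $M$ of \eqref{eq:sve}.
\end{prop}

\begin{proof}
\emph{Step 1: Tightness.} Write $X^n$ for the process $X^{k_n}$ built from $M^n$. By (iii) and convexity, $X^n_s(r)=\E[u^n(r)\,|\,\F_s]\in K$. Hence $\E\sigma^2(u^n(r))\lesssim\E h(u^n(r))\le h(u_0)$, and Proposition~\ref{prop:term} applies uniformly in $n$, with $\Lambda^n=\int_0^\cdot h(u^n)\dd r$. Put $D^n:=\int_0^\cdot(\sigma^2(u^n)\wedge1)\dd r$. By \eqref{eq:moment} and the Burkholder--Davis--Gundy inequality,
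\[
\E|M^n_t-M^n_s|^{4/p}\lesssim\E(A^n_t-A^n_s)^{2/p}\lesssim\E(\Lambda^n_t-\Lambda^n_s)^{2/p}\lesssim(t-s)^{1+\kappa/p}.
\]
By Kolmogorov's criterion $(M^n,A^n,\Lambda^n,D^n)$ is tight. Let $(M,A,\Lambda,D)$ be a limit point. The same bounds give uniform integrability, so $M$ is a conformal martingale with clock $A$.

\emph{Step 2: Identification of $\Lambda$ and $U$.} Let $\tilde X^n$ and $\tilde U^n$ be the functions $X$ and $U$ of the path $M^n$, built with the kernel $\varphi$. They are continuous functionals of $M^n$. By (i) and dominated convergence,
\[
\E|X^n_s(r)-\tilde X^n_s(r)|^2\lesssim\int_0^s\big(k_n(r,v)-\varphi(r-v)\big)^2\dd v\longrightarrow0,\qquad s<r,
\]
and the left-hand side is bounded uniformly for $r-s\ge\delta$. Hence the forward curves of $M$ lie in $K$, and $M$ is admissible. Moreover, the first bound in \eqref{eq:moment} passes to the limit. It shows that $\int_0^th(X_{r-\delta}(r))\dd r\to\Lambda_t$ in $L^1$.

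Similarly, the stochastic Fubini theorem gives
\[
\int_0^tu^n(r)\dd r-\tilde U^n(t)=\int_0^t\int_v^t\big(k_n(r,v)-\varphi(r-v)\big)\dd r\dd M^n_v\longrightarrow0\quad\text{in }L^2 .
\]
The first term is $\preceq$-increasing in $t$, and the second is tight in the space of continuous paths. So the difference tends to zero locally uniformly in probability.

\emph{Step 3: $A=\Lambda$.} The function $D$ is Lipschitz continuous, and both $D$ and $A-D$ are non-decreasing. Since $A$ is singular by Lemma~\ref{lem:singular}, we get $D=0$. By (ii), for every $\eps>0$ there is $C_\eps$ such that $|\sigma^2-h|\le\eps(1+h)+C_\eps(\sigma^2\wedge1)$ on $K$. In the limit this gives $|A_t-\Lambda_t|\le\eps(t+\Lambda_t)$, and thus $A=\Lambda$.
\end{proof}

We now construct one particular regularisation, which will have an exact dual. It is a variant of the domain preserving splitting scheme of Alfonsi \cite{Alf}.

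Let $m$ be an admissible path on $[0,t]$, let $I=[t,t+\eta]$, and let $\bar x$ be the mean of $X_t$ over $I$. Let $Z$ be the diffusion $\mathrm dZ=\sqrt{h(Z)}\dd W$ of Lemma~\ref{lem:zero}, started at $\bar x$ and driven by new independent noise. For $s\in I$ put
\begin{equation}\label{eq:scheme}
u'(s):=Z_{(s-t)/a^2},\qquad M'_s:=m_t+a\big(u'(s)-\bar x\big).
\end{equation}
On $I$ the process $M'$ evolves as a conformal martingale with clock $\mathrm dA'_s=h(u'(s))\dd s$. Let $m^s$ be the extension of $m$ to $[0,t+\eta]$ which is linear on $I$ with increment $M'_s-m_t$. It is admissible by Lemma~\ref{lem:curve}. The next step starts from the path $m^{t+\eta}$.

When started at time $0$, the scheme satisfies $u'(r)=u_0+\int_0^rk_\eta(r,s)\dd M'_s$. Here $k_\eta(r,s)=1/a$ if $r$ and $s$ lie in the same step. Otherwise $k_\eta(r,s)$ is the mean of $\varphi(r'-s')$ over $r'$ in the step of $r$ and $s'$ in the step of $s$. Thus
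\[
k_\eta(r,s)\lesssim\varphi(r-s+\eta)\qquad\text{and}\qquad k_\eta(r,s)\to\varphi(r-s)\quad\text{as }\eta\to0 .
\]
The value $X^{k_\eta}_s(r)$ is either $u'(s)$ or a mean of the forward curve of $m^s$, so it lies in $K$. Lemma~\ref{lem:wedge} gives $\E h(u'(r))\le h(u_0)$, and so $\E|u'(r)|^2$ is locally bounded. Consequently the schemes with $\eta=2^{-n}$ satisfy the assumptions of Theorem~\ref{thm:approx}, with $\sigma=\sqrt h$.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:approx}}

Proposition~\ref{prop:tight}, applied to the scheme, gives the existence of a solution. Formula \eqref{eq:fv} was noted after Proposition~\ref{prop:term}.

Let $T\in\N$ and let $\psi\colon[T,T+1]\to\R_+^2$ be bounded and measurable. Theorem~\ref{thm:dual} below expresses
\begin{equation}\label{eq:laplace}
\E\exp\Big(-\int_T^{T+1}[X_T(r),\psi(r)]\dd r\Big)
\end{equation}
as a limit of quantities that do not depend on the choice of the solution. By Lemma~\ref{lem:law} these expectations determine the law of $M$ on $[0,T]$. This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:approx} follows from uniqueness and Proposition~\ref{prop:tight}.\qed

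\subsection{Proof of Theorem \ref{thm:sharp}}\label{sub:sharp}

Suppose first that $\alpha>1/2$. Since $K_p\subseteq K_{1/\alpha}$, we may assume $p=1/\alpha<2$. Fix $T,R>0$ and divide $[0,T]$ into intervals $[t,t+\delta]$ of equal length. On such an interval the clock of $s\mapsto X_s(t+2\delta)$ dominates $(2\delta)^{-2\alpha}\dd A_s$. Applying \eqref{eq:green} with $\mu=R\delta^\alpha$ and summing, we get
\[
\E\sum_t\int_t^{t+\delta}\exp\big(-R\delta^\alpha|X_s(t+2\delta)|\big)\dd A_s\lesssim\delta^{-1}\delta^{2\alpha}(R\delta^\alpha)^{p-2}=R^{p-2}.
\]
For $s\le T$ and $r-s\ge\delta$, the quantity $\delta^\alpha\int_0^s\varphi(r-v)\dd m_v$ is bounded by $2\sup_{[0,T]}|m|$. As $\delta\to0$ it tends to zero uniformly in $s,r$ if $m$ is Lipschitz, and hence for every continuous $m$. The exponentials thus converge to one. Fatou's lemma gives $\E A_T\lesssim R^{p-2}$, and we let $R\to\infty$.

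Now let $\alpha=1/2$ and $p>2$, so that $\tau:=\tan(\pi/2p)<1$. The function $g(z):=\tau^2(\Re z)^2-(\Im z)^2$ is non-negative on $K$, and $\frac12\Delta g=\tau^2-1$. It\^o's formula for $g(X_s(t))$ yields
\[
(1-\tau^2)\,\E\int_0^t\frac{\mathrm dA_s}{t-s}\le g(u_0).
\]
We integrate over $t\in[0,T+1]$. Since $\int_s^{T+1}(t-s)^{-1}\dd t=\infty$ for all $s\le T$, it follows that $A_T=0$.\qed

\section{The dual process}\label{sec:dual}

In this section $T\in\N$ and $\psi$ are fixed as in \eqref{eq:laplace}, and constants may depend on them. We let $\eta=2^{-N}$ and $\T:=\eta\Z\cap[0,T]$. No constant depends on $N$.

\subsection{Construction}

We define random dual data $n^t$ at the times $t\in\T$, with curves $Y^t$, by backward recursion. Set $n^T:=\psi\ind_{[T,T+1]}$. Given $n^{t+\eta}$, let $\bar y_I$ be the mean of $Y^{t+\eta}$ over $I=[t,t+\eta]$. Run the jump process $V$ of Lemma~\ref{lem:zero} from $a\bar y_I$, with new independent noise, and set
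\[
n^t:=n^{t+\eta}+\eta^{-1}\big(V_{\eta/a^2}-a\bar y_I\big)\ind_I .
\]
This is a dual datum by Lemma~\ref{lem:datum}(ii). Let $\G_t$ be the $\sigma$-field generated by $n^s$, $s\ge t$. For every $s\in\R$,
\[
Y^t(s)=\tilde Y(s)+w_I(s)V_{\eta/a^2},\qquad Y^{t+\eta}(s)=\tilde Y(s)+w_I(s)V_0,\qquad w_I(s):=\frac1\eta\int_I\varphi(r-s)\dd r.
\]
Here $\tilde Y$ is $\G_{t+\eta}$-measurable, and $\tilde Y\ge0$ by Lemma~\ref{lem:datum}(ii) with $v=0$. Lemma~\ref{lem:zero} therefore shows that, for all $s,s'\in\R$,
\begin{equation}\label{eq:super}
Y^t_1(s),\quad Y^t_2(s)\quad\text{and}\quad Y^t_1(s)Y^t_2(s')\quad\text{are supermartingales as $t$ decreases.}
\end{equation}
Since $Y^T$ is bounded, it follows that
\begin{equation}\label{eq:twopoint}
\E\big[Y^t_1(s)Y^t_2(s')\big]\lesssim1 .
\end{equation}
Finally, \eqref{eq:dynkin0} and the scaling of the stable generator $\cL$ give, for $F\in C^2_b(\R^2_+)$,
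\begin{equation}\label{eq:dynkin}
\big|\E[F(Y^t(s))\,|\,\G_{t+\eta}]-F(Y^{t+\eta}(s))\big|\le\eta\,q(\bar y_I)\,w_I(s)^p\,\|\cL F\|_\infty .
\end{equation}

\begin{thm}\label{thm:dual}
For every solution of \eqref{eq:sve},
\[
\E\exp\Big(-\int_T^{T+1}[X_T(r),\psi(r)]\dd r\Big)=\lim_{N\to\infty}\E\exp\Big(-\int_0^{T+1}[u_0,n^0(r)]\dd r\Big).
\]
\end{thm}

For the proof, let $M$ be a solution independent of the dual, and set
\[
\Phi(t):=\E\exp\big(-\Xi(M|_{[0,t]},n^t)\big),\qquad t\in\T .
\]
The exponential has modulus at most one by Lemma~\ref{lem:datum}(iii). We have to show that $\Phi(T)-\Phi(0)\to0$.

\subsection{Comparison on one block}

On a block of length $\delta$, the size of a dual value $y$ is measured by the dimensionless quantity $\delta^\kappa|y|^{2-p}$. The next lemma shows that the duality is accurate unless this quantity is of intermediate size.

\begin{lem}\label{lem:block}
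One has $|\Phi(t+\eta)-\Phi(t)|\lesssim\eta$. Moreover, let $t,t+\delta\in\T$ and $\eps\in(0,1/2)$ with $\eps\delta\in\eta\N$. Put $y:=Y^{t+\delta}(t)$ and $\vartheta:=\delta^\kappa|y|^{2-p}$. Then
\[
|\Phi(t+\delta)-\Phi(t)|\lesssim\eps\delta+C_\eps\eta+C_\eps\delta\,\E\big[q(y)\min\{\vartheta\ell(\delta),\,1,\,\vartheta^{-1}\}\big],
\]
where $C_\eps$ does not depend on $t$, $\delta$ or $N$.
\end{lem}

\begin{proof}
\emph{Step 1: The scheme is exactly dual.} Let $m$ be admissible on $[0,s]$, let $n$ be a dual datum at time $s+\eta$, and let $\bar x,\bar y$ be the means of their curves over $[s,s+\eta]$. One step of the scheme changes $\Xi(m,n)$ by $[Z_{\eta/a^2}-\bar x,a\bar y]$. One step of the dual changes it by $[\bar x,V_{\eta/a^2}-a\bar y]$. By \eqref{eq:dual0}, both give the same expectation of $e^{-\Xi}$.

Let $M'$ equal $M$ on $[0,t]$ and follow the scheme \eqref{eq:scheme} on $[t,t+\delta]$, with the associated paths $m^s$. Iterating the one-step identity, we obtain with $n:=n^{t+\delta}$
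\[
\Phi(t+\delta)=\E e^{-\Xi(M|_{[0,t+\delta]},n)},\qquad\Phi(t)=\E e^{-\Xi(m^{t+\delta},n)} .
\]

As in Subsection~\ref{sub:scheme}, $M'$ satisfies the assumptions of Proposition~\ref{prop:term} on $[0,t+\delta]$. Its kernel $k(r,s)$ equals $\varphi(r-s)$ for $r\le t$ and $k_\eta(r,s)$ for $s>t$. For $s\le t<r$ it is the mean of $\varphi(\cdot-s)$ over the step of $r$. On $[t,t+\delta]$, both $A$ and $A'$ therefore satisfy \eqref{eq:moment} and have mean density $h(u_0)$. Their conditional mean densities given $\F_t$ are $h(X_t(s))$ and $h(\hat X_t(s))$, respectively. Here a hat denotes the mean over the step containing $s$.

\emph{Step 2: It\^o's formula.} We now condition on $n$, which is independent of $(M,M')$. We write $Y$ for its curve and $\E_n$ for the conditional expectation. Let $(M^*,A^*,Y^*)$ stand for either $(M,A,Y)$ or $(M',A',\hat Y)$, and put
\[
\Xi^*_s:=\Xi_t+\int_t^s[\mathrm dM^*_r,Y^*(r)],\qquad\Xi_t:=\Xi(M|_{[0,t]},n).
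\]
By the (stochastic) Fubini theorem, $\Xi^*_s$ equals $\Xi(M|_{[0,s]},n)$ in the first case and $\Xi(m^s,n)$ in the second. In particular $\Re\Xi^*_s\ge0$. Conformality gives $\mathrm d\langle\Xi^*,\Xi^*\rangle=4q(Y^*)\dd A^*$, and so
\begin{equation}\label{eq:ito}
\E_ne^{-\Xi^*_{t+\delta}}=\E_ne^{-\Xi_t}+2\,\E_n\int_t^{t+\delta}e^{-\Xi^*_s}q(Y^*(s))\dd A^*_s .
\end{equation}
By \eqref{eq:twopoint}, a subinterval of the block contributes at most a constant times its length to the full expectation. Taking $\delta=\eta$ proves the first claim of the lemma. For the second claim we may restrict the integral to $J:=[t+\eps\delta,t+(1-\eps)\delta]$, at a cost of order $\eps\delta$.

Let $R^*$ be the last term of \eqref{eq:ito} with the integral restricted to $J$, and let $R,R'$ be its two versions. It remains to show that
\begin{equation}\label{eq:goal}
|R-R'|\le C_\eps\,q(y)\big(\eta+\delta\min\{\vartheta\ell(\delta),1,\vartheta^{-1}\}\big).
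\end{equation}
By Lemma~\ref{lem:datum}(i),
\begin{equation}\label{eq:Ycomp}
\eps^{1-\alpha}y\le Y^*(s)\le\eps^{-\alpha}y,\qquad t\le s<t+(1-\eps)\delta .
\end{equation}
Hence $|R^*|\le C_\eps\delta q(y)$, which is the middle bound in \eqref{eq:goal}.

\emph{Step 3: Large dual values.} Let $\zeta_s$ be the value at $t+\delta$ of the forward curve of $M|_{[0,s]}$; in the second case, and for $s>t$, use the path $m^s$ instead. Then $\zeta$ is $K$-valued and $\zeta-u_0$ is a conformal martingale. On $J$ its clock dominates $\delta^{-2\alpha}\dd A^*$. Lemma~\ref{lem:datum}(iii) and \eqref{eq:Ycomp} give $\Re\Xi^*_s\ge c\,\eps\,\delta^\alpha|y|\,|\zeta_s|$ on $J$, for some $c>0$. Therefore \eqref{eq:green} yields
\[
|R^*|\le C_\eps\,q(y)\,\delta^{2\alpha}(\delta^\alpha|y|)^{p-2}=C_\eps\,q(y)\,\delta\,\vartheta^{-1}.
\]

\emph{Step 4: Small dual values.} Let $S:=\sup_{s\in J}|e^{-\Xi^*_s}-e^{-\Xi_t}|$. Then $S\le2$ and $S\le\sup_J|\Xi^*_s-\Xi_t|$. As $2/(2-p)>2$, Doob's inequality and \eqref{eq:Ycomp} give $\E_nS^{2/(2-p)}\le C_\eps|y|^2\delta$. By H\"older's inequality and \eqref{eq:moment},
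\[
\E_n\big[S\,(A^*_{t+\delta}-A^*_t)\big]\le C_\eps(|y|^2\delta)^{1-p/2}\,\delta^{p/2+\kappa}\ell(\delta)=C_\eps\,\delta\,\vartheta\,\ell(\delta).
\]
So we may replace $e^{-\Xi^*_s}$ by $e^{-\Xi_t}$ in $R^*$, with an error of at most $C_\eps q(y)\delta\vartheta\ell(\delta)$. After conditioning on $\F_t$, the two remaining terms differ by at most
\[
2\,\E_n\int_J\big|q(Y(s))h(X_t(s))-q(\hat Y(s))h(\hat X_t(s))\big|\dd s .
\]
By \eqref{eq:harnack}, within one step in $J$ the curves $X_t$ and $Y$ vary by at most the factor $1+\eta/(\eps\delta)$ in their respective orders. Since $h$ and $q$ are increasing and homogeneous, the integrand is at most $C_\eps(\eta/\delta)\,q(y)h(X_t(s))$. The whole expression is thus at most $C_\eps\eta\,q(y)$. This completes the proof of \eqref{eq:goal}, and the lemma follows from \eqref{eq:twopoint}.
\end{proof}

\subsection{Scales of intermediate size}

We now fix $r\in\T$ and follow the dual as it approaches $r$. For those $j\le N$ with $r+2^{-j}\le T$ we set
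\[
\delta_j:=2^{-j},\qquad y^j:=Y^{r+\delta_j}(r),\qquad\vartheta_j:=\delta_j^\kappa|y^j|^{2-p}.
\]
Think of $q(y^j)$ as a mass, whose mean is bounded. The idea of the next proof is that a fixed fraction of the mass with $\vartheta_j\le\Theta$ moves to states of geometrically decaying size and does not return. This can happen only a limited number of times.

\begin{prop}\label{prop:scales}
For $\beta\in(0,1)$ and $\Theta\ge1$ there is $C_{\beta,\Theta}$, independent of $r$ and $N$, such that for all $\theta\in(0,1)$
\[
\sum_j\E\big[q(y^j)\ind_{\{\theta\le\vartheta_j\le\Theta\}}\big]\lesssim\beta^{1/4}N+C_{\beta,\Theta}\log(2/\theta).
\]
\end{prop}

\begin{proof}
\emph{Step 1: A deterministic lower bound.} Let $t:=r+\delta_j$ and
\[
\rho^j:=c_\alpha\delta_j^{1-\alpha}\int_t^\infty(s-r)^{\alpha-2}\,Y^t(s)\dd s .
\]
Later steps of the dual do not change the curve on $[t,\infty)$. For $r<t'<s$ we have $G_{t'-r}(s-t')\ge c_\alpha(t'-r)^{1-\alpha}(s-r)^{\alpha-2}$. Lemma~\ref{lem:datum}(i) at $t'=r+\delta_{j+l}$ thus gives $y^{j+l}\ge2^{-(1-\alpha)l}\rho^j$. Since $2(1-\alpha)\le1$,
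\begin{equation}\label{eq:reservoir}
q(y^{j+l})\ge2^{-l}q(\rho^j),\qquad0\le l\le N-j .
\end{equation}

Call the scale $j$ \emph{regular} if $q(\rho^j)\ge\beta q(y^j)$. Split $y^j=\int_0^\infty G_{\delta_j}(x)Y^t(t+x)\dd x$ as $y'+y''$, where $y'$ is the integral over $x\le\sqrt\beta\,\delta_j$. Comparing the kernels gives $y''\le(2/\sqrt\beta)^{1-\alpha}\rho^j$. If $j$ is not regular, it follows that $q(y'')\le2\sqrt\beta\,q(y^j)$. Furthermore, \eqref{eq:twopoint} implies
\[
\E[q(y^j)-q(y'')]\lesssim\int_0^{\sqrt\beta\delta_j}G_{\delta_j}(x)\dd x\lesssim\beta^{\alpha/2}.
\]
Hence
\begin{equation}\label{eq:irregular}
\E\big[q(y^j)\ind_{\{j\text{ not regular}\}}\big]\lesssim\beta^{1/4}.
\end{equation}

\emph{Step 2: A recursive inequality.} We condition on $\G_{r+\delta_j}$, write $\E_j$ for the conditional expectation, and suppose that $j$ is regular, $\vartheta_j\le\Theta$ and $q(y^j)>0$. With $\lambda:=2^{\kappa/2}$, define for $0\le l\le N-j$
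\[
E^j_l:=\big\{|y^{j+i}|\le2\lambda^i|y^j|\text{ for all }0\le i\le l\big\},\qquad
Q_l:=\E_j\big[q(y^{j+l})\ind_{E^j_l}\big]\big/q(y^j).
\]
By \eqref{eq:super} we have $Q_l\le1$. By the maximal inequality for the supermartingale $|y^{j+i}|$, the event $E^j_l$ has conditional probability at least $1/2$. With \eqref{eq:reservoir} this gives
\begin{equation}\label{eq:apriori}
Q_l\ge\beta\,2^{-l-1}.
\end{equation}
We claim that, for some constant $C$,
\begin{equation}\label{eq:delay}
Q_{l+1}\ge Q_l-e_lQ_{l-1},\qquad e_l:=C\Theta2^{-\kappa l/2},\qquad1\le l<N-j .
\end{equation}

To prove this, take a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[\lambda,\infty)$. Set $L:=2\lambda^l|y^j|$ and $F(v):=q(v)\chi(|v|/L)$ for $v\in\R_+^2$. By scaling, $\|\cL F\|_\infty\lesssim L^{2-p}$. On $E^j_l$ we have
\[
F(y^{j+l})=q(y^{j+l}),\qquad F(y^{j+l+1})\le q(y^{j+l+1})\ind_{E^j_{l+1}} .
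\]
For each step $I\subseteq[r+\delta_{j+l+1},r+\delta_{j+l}]$ we have $w_I(r)\le\delta_{j+l+1}^{-\alpha}$. Moreover, $Y^{r+\delta_{j+l-1}}\le2^\alpha y^{j+l-1}$ on $I$ by Lemma~\ref{lem:datum}(i). Using $E^j_l\subseteq E^j_{l-1}$ and \eqref{eq:super}, we obtain
\[
\E_j\big[q(\bar y_I)\ind_{E^j_l}\big]\le4\,\E_j\big[q(y^{j+l-1})\ind_{E^j_{l-1}}\big]=4Q_{l-1}q(y^j).
\]
Summing \eqref{eq:dynkin} with $s=r$ over these steps yields
\[
Q_l-Q_{l+1}\lesssim\delta_{j+l}^{1-\alpha p}L^{2-p}Q_{l-1}\lesssim\vartheta_j2^{-\kappa l}\lambda^{l}Q_{l-1},
\]
which is \eqref{eq:delay}.

\emph{Step 3: A fixed fraction of the mass survives.} Choose $l_0\ge1$ with $\sum_{l\ge l_0}e_l\le1/8$, and put $l_1:=2l_0+\lceil\log_2(1/\beta)\rceil$. We claim that
\begin{equation}\label{eq:escape}
Q_{N-j}\ge c_*:=\beta\,2^{-l_1-2}.
\end{equation}
If $N-j\le l_1$, this follows from \eqref{eq:apriori}. Otherwise there is $l\in[l_0,l_1]$ with $Q_l\ge Q_{l-1}/4$. Indeed, if there were none, then $Q_{l_1}\le4^{-(l_1-l_0+1)}$, contradicting \eqref{eq:apriori}. Starting from this $l$, inequality \eqref{eq:delay} gives inductively
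\[
Q_{i+1}\ge(1-4e_i)Q_i\ge Q_i/2,\qquad l\le i<N-j.
\]
Hence $Q_{N-j}\ge Q_l\prod_{i\ge l}(1-4e_i)\ge Q_l/2$, and \eqref{eq:escape} follows from \eqref{eq:apriori}.

\emph{Step 4: Counting.} Let $B_j$ be the event that $j$ is regular and $\theta\le\vartheta_j\le\Theta$. On $B_j\cap E^j_{N-j}$ we have $\vartheta_{j+l}\le2\Theta2^{-\kappa l/2}$ for all $l$. This is smaller than $\theta$ once $l>l^*:=(2/\kappa)\log_2(2\Theta/\theta)$. So at most $l^*+1$ of the events $B_j\cap E^j_{N-j}$ occur simultaneously. By \eqref{eq:escape} and \eqref{eq:twopoint},
\[
c_*\sum_j\E\big[q(y^j)\ind_{B_j}\big]\le\E\Big[q(y^N)\sum_j\ind_{B_j\cap E^j_{N-j}}\Big]\lesssim l^*+1 .
\]
The constant $c_*$ depends on neither $r$, $j$ nor $N$. Adding \eqref{eq:irregular} over $j$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}

Fix $\eps<1/2$ of the form $2^{-k}$, as well as $\beta\in(0,1)$ and $\Theta\ge1$. Let $N$ be large and let $\delta=\delta_j$ with $N/4\le j\le N/2$. By telescoping and the first claim of Lemma~\ref{lem:block},
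\[
\Phi(T)-\Phi(0)=\frac\eta\delta\sum_{r\in\T,\ r\le T-\delta}\big(\Phi(r+\delta)-\Phi(r)\big)+O(\delta).
\]
Since $\ell(\delta)\lesssim N$, we have
\[
\min\{\vartheta\ell(\delta),1,\vartheta^{-1}\}\lesssim N^{-1}+\Theta^{-1}+\ind_{\{N^{-2}\le\vartheta\le\Theta\}} .
\]
Lemma~\ref{lem:block} and \eqref{eq:twopoint} therefore give
\[
|\Phi(T)-\Phi(0)|\lesssim\eps+C_\eps\Big(N^{-1}+\Theta^{-1}+\eta\sum_{r\in\T,\ r\le T-\delta_j}\E\big[q(y^j)\ind_{\{N^{-2}\le\vartheta_j\le\Theta\}}\big]\Big),
\]
where $y^j$ and $\vartheta_j$ are taken at the point $r$. The left-hand side does not depend on $j$. We average over $N/4\le j\le N/2$ and apply Proposition~\ref{prop:scales} with $\theta=N^{-2}$ to obtain
\[
|\Phi(T)-\Phi(0)|\lesssim\eps+C_\eps\Big(N^{-1}+\Theta^{-1}+\beta^{1/4}+C_{\beta,\Theta}\frac{\log N}{N}\Big).
\]
We let first $N\to\infty$, then $\Theta\to\infty$ and $\beta\to0$, and finally $\eps\to0$.\qed

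\section{Applications}\label{sec:appl}

\subsection{Structure of the solution}

Definition~\ref{def:sol} only requires $u$ to be a measure. In fact it is a function, and the Volterra equation holds at each fixed time.

\begin{cor}\label{cor:paths}
Let $M$ be the solution from Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] For every $t$ the It\^o integral $u(t):=u_0+\int_0^t(t-s)^{-\alpha}\dd M_s$ exists, and $U=\int_0^\cdot u(t)\dd t$. Almost surely, $u(t)\in\partial K$ for almost every $t$.
\item[(ii)] The process $M$ is not Gaussian.
\item[(iii)] For $\lambda>0$ and $\mu:=\lambda^{(2\alpha-1)/(2-p)}$, the process $(\mu\lambda^{-\alpha}M_{\lambda t})_{t\ge0}$ is the solution with initial value $\mu u_0$. In particular, $u(\lambda\,\cdot)$ and $u$ have the same law if $\alpha=1/2$.
\end{enumerate}
\end{cor}

\begin{proof}
The integral in (i) exists by Lemma~\ref{lem:wedge}. For $1<p'<p$ we have $|z|^{p'}\lesssim\Re z^{p'}$ on $K$, so $X_s(t)$ is bounded in $L^{p'}$ uniformly in $s<t$. Hence $X_{t-\delta}(t)\to u(t)$ almost surely and in $L^1$, and \eqref{eq:U} identifies $U$. By Fatou's lemma $h(u(t))\dd t\le\mathrm dA_t$, and $A$ is singular, so $h(u(t))=0$ for almost every $t$.

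A Gaussian $M$ would have the deterministic clock $A_t=h(u_0)t$, which is not singular. This proves (ii). In (iii) the rescaled martingale has forward curves $\mu X_{\lambda s}(\lambda r)$ and clock $\mu^2\lambda^{-2\alpha}A_{\lambda t}$. It satisfies Definition~\ref{def:sol} because $\mu^{2-p}\lambda^{1-2\alpha}=1$.
\end{proof}

Thus the coefficient $\sqrt{h(u(t))}$ vanishes for almost every $t$, although the noise does not. The same phenomenon is known as segregation of types in planar mutually catalytic branching \cite{DEFMPX}. It explains why the nonlinearity has to be defined by a limit.

\subsection{Hyper-rough models with two factors}\label{sub:factor}

Let $H=1/2-\alpha\in(-1/2,0]$ and $\varrho\in(-1,1)$. Consider two factors
\begin{equation}\label{eq:factors}
v^i=v^i_0+\varphi*\dot N^i,\qquad v^i_0>0,\qquad i=1,2,
\end{equation}
driven by continuous local martingales with $N^i_0=0$, $\langle N^1\rangle=\langle N^2\rangle=A$ and $\langle N^1,N^2\rangle=\varrho A$. Set $p:=\pi/\arccos(-\varrho)$. The linear map
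\[
z\mapsto\big(\sin(\tfrac\pi{2p})\Re z+\cos(\tfrac\pi{2p})\Im z,\ \sin(\tfrac\pi{2p})\Re z-\cos(\tfrac\pi{2p})\Im z\big)
\]
sends $K_p$ onto $\R^2_+$, and conformal martingales onto such pairs $(N^1,N^2)$. Let $h_\varrho$ denote $h$ in the new coordinates. Since $p<1/\alpha$ is equivalent to $\varrho>\sin(\pi|H|)$, Theorems~\ref{thm:main} and~\ref{thm:sharp} take the following form.

\begin{cor}
If $\varrho>\sin(\pi|H|)$, then the system \eqref{eq:factors} with $\mathrm dA=h_\varrho(v^1,v^2)\dd t$, understood as in Definition~\ref{def:sol}, has a non-constant non-negative solution, which is unique in law. If $\varrho\le\sin(\pi|H|)$ and $(H,\varrho)\neq(0,0)$, then non-negativity of both factors forces $A=0$.
\end{cor}

\subsection{The heat equation with noise at a point}

We finally return to the example at the end of \cite{PT}. Consider
\begin{equation}\label{eq:spde}
\partial_tv=\tfrac1{4\pi}\partial_x^2v+\sqrt{h(v)}\,\dot W(t)\,\delta_0(x),\qquad v(0,\cdot)=u_0,
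\end{equation}
with heat kernel $g_t(x)=t^{-1/2}e^{-\pi x^2/t}$. By a solution we mean a field
\[
v(t,x)=u_0+\int_0^tg_{t-s}(x)\dd M_s,
\]
where $M$ is a conformal martingale, all the averages $(g_\delta*v(s,\cdot))(0)$ lie in $K$, and
\[
A_t=\lim_{\delta\downarrow0}\int_\delta^th\big((g_\delta*v(r-\delta,\cdot))(0)\big)\dd r\quad\text{in probability.}
\]
By the semigroup property, $(g_\delta*v(s,\cdot))(0)=X_s(s+\delta)$ with $\alpha=1/2$. This is therefore Definition~\ref{def:sol}, and Theorem~\ref{thm:main} gives the following.

\begin{cor}
For every $p\in(1,2)$ and every $u_0$ in the interior of $K_p$, equation \eqref{eq:spde} has a solution, which is unique in law.
\end{cor}

The operators $\partial_xx^\theta\partial_x$ considered in \cite{MS,PT} lead to multiples of the kernel $t^{-1/(2-\theta)}$. A constant factor in the kernel can be removed by multiplying $u$ by a constant, because $p\neq2$. Theorem~\ref{thm:main} thus covers the associated Volterra equations for all $\theta\in[0,1)$ and $1<p<2-\theta$.

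\appendix

\section{Auxiliary lemmas}\label{sec:app}

The first lemma is the analytic form of the generalised arcsine law for stable subordinators.

\begin{lem}\label{lem:arcsine}
Let $g$ be a bounded measurable vector-valued function with compact support in $(-\infty,t]$, let $z$ be a constant vector, and put $w:=z+\varphi*g$. Then for $r>0$
\[
w(t+r)=\int_0^\infty G_r(x)w(t-x)\dd x=\int_0^r\varphi(r-s)b(s)\dd s,
\]
where $b(s):=c_\alpha(1-\alpha)\int_0^\infty(s+x)^{\alpha-2}w(t-x)\dd x$.
\end{lem}

\begin{proof}
Euler's integral $c_\alpha\int_0^\infty v^{\alpha-1}(1+v)^{-1}\dd v=1$ gives $\int_0^\infty G_r(x)\dd x=1$. After the substitution $v=x/(y-x)$ it also gives
\[
\int_0^yG_r(x)\varphi(y-x)\dd x=c_\alpha r^{1-\alpha}\int_0^\infty\frac{v^{\alpha-1}}{r+v(r+y)}\dd v=\varphi(r+y),\qquad y>0 .
\]
Together with Fubini's theorem, these two identities prove the first equality. The second follows from $G_r(x)=c_\alpha(1-\alpha)\int_0^r(r-s)^{-\alpha}(s+x)^{\alpha-2}\dd s$, which is checked by differentiating $s\mapsto((r-s)/(s+x))^{1-\alpha}$.
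\end{proof}

Next we prove the duality without memory. It combines the stable dual of \cite{MytW} with a complex pairing in the spirit of \cite{MytMC}. Let $p\in(1,2)$, $x\in K$ and $y\in\R_+^2$.

Let $Z$ be a planar Brownian motion started at $x$, stopped on $\partial K$ and run at speed $h(Z)$. It is a $K$-valued weak solution of $\mathrm dZ=\sqrt{h(Z)}\dd W$.

Let $S^1,S^2$ be independent centred $p$-stable processes without negative jumps, normalised by $\E e^{-z(S^i_t-S^i_0)}=e^{tz^p}$ for $\Re z\ge0$. Denote the generator of $S=(S^1,S^2)$ by $\cL$. Let $V$ be the process $S$ started at $y$, stopped on $\partial\R^2_+$ and run at speed $q(V)$. Since $S$ has no negative jumps, $V$ is $\R_+^2$-valued. Both stopping times are finite, so neither time change explodes.

\begin{lem}\label{lem:zero}
For $t\ge0$ one has $\E V_t\le y$ and $\E q(V_t)\le q(y)$. Moreover,
\begin{gather}
|\E F(V_t)-F(y)|\le t\,q(y)\,\|\cL F\|_\infty,\qquad F\in C^2_b(\R^2_+),\label{eq:dynkin0}\\
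\E e^{-[Z_t,y]}=\E e^{-[x,V_t]} .\label{eq:dual0}
\end{gather}
\end{lem}

\begin{proof}
The processes $S^1$, $S^2$ and $S^1S^2$ are martingales, and they are non-negative up to the stopping time. This gives the first two bounds. In the same way $\E h(Z_s)\le h(x)$. The local martingale $F(V_t)-\int_0^tq(V_s)\cL F(V_s)\dd s$ is thus dominated by an integrable variable on bounded intervals, and \eqref{eq:dynkin0} follows.

For $z\in K$ and $v\in\R_+^2$ we have $|e^{-[z,v]}|\le1$ and
\[
\tfrac12h(z)\Delta_ze^{-[z,v]}=2h(z)q(v)e^{-[z,v]}=q(v)(z^p+\bar z^p)e^{-[z,v]}=q(v)\cL_ve^{-[z,v]} .
\]
Take $Z$ and $V$ independent. By Dynkin's formula in each variable, $f(s,t):=\E e^{-[Z_s,V_t]}$ is Lipschitz continuous. Both of its weak partial derivatives equal the bounded function $2\E[h(Z_s)q(V_t)e^{-[Z_s,V_t]}]$. Hence $f$ depends only on $s+t$, which gives \eqref{eq:dual0}.
\end{proof}

The last lemma shows that a single forward curve determines the whole past.

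\begin{lem}\label{lem:law}
The law of a random admissible path on $[0,T]$ is determined by the expectations \eqref{eq:laplace}.
\end{lem}

\begin{proof}
For intervals $I_1,\dots,I_k\subseteq[T,T+1]$ put $\xi_i:=\int_{I_i}X_T(r)\dd r\in K$. The expectations \eqref{eq:laplace} include $\E\exp(-\sum_i(\lambda_i\xi_i+\mu_i\bar\xi_i))$ for all $\lambda_i,\mu_i>0$. Their derivatives at $\lambda_i=\mu_i=1$ are, up to sign, the mixed moments of the law of $(\xi_i)$ weighted by $\exp(-2\sum_i\Re\xi_i)$. By \eqref{eq:h} this weighted measure has an exponential moment, so its moments determine it. Hence the law of $X_T$ on $[T+\frac12,T+1]$ is determined.

The map from $m$ to this restriction of $X_T$ is continuous between Polish spaces. By the Lusin--Souslin theorem it suffices to show that it is injective. Suppose that $\int_0^T(r-s)^{-\alpha}\dd m_s=0$ for $r$ in an interval, where $m$ is continuous with $m_0=0$. By analyticity this holds for all $r>T$. Expanding at $r=\infty$ gives $\int_0^Ts^k\dd m_s=0$ for all $k\ge0$. Thus $m_T=0$, and $m$ is orthogonal to all polynomials. Hence $m=0$.
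\end{proof}

\end{document}
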